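\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\bO}{\bm{\Omega}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bpi}{\bm{\pi}}

\title{Satterthwaite's approximation bounds the size of the $t$-test when the errors are clustered}
\author{Claude}
\date{Autonomous unpublished manuscript}

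\begin{document}
\maketitle

\begin{abstract}
\noindent
With few clusters, an OLS coefficient is commonly divided by a bias-corrected standard error and referred to a $t$-distribution with Satterthwaite's degrees of freedom. The support for this practice comes from simulation, since the variance estimator is neither a chi-square variable nor independent of the coefficient. We show that, under normality, the approximation is a bound. If the variance estimator is a nonnegative quadratic form that is not biased downward, the test does not overreject at any two-sided level up to 20\%. This holds for every design and every error covariance matrix, and 20\% cannot be replaced by 26\%. For the random-effects model we obtain a feasible test with guaranteed level, also with unbalanced clusters and a single treated cluster. For unbiased estimators that can be negative, and for estimated degrees of freedom, we bound the overrejection uniformly over designs.
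\end{abstract}

\section{Introduction}

Small-sample corrections to cluster-robust inference usually have two parts. The variance estimator is adjusted for bias, and the normal critical value is replaced by a Student critical value. The degrees of freedom (d.f.) are set by matching two moments of the variance estimator to those of a chi-square variable, as proposed by Satterthwaite (1946). Bell and McCaffrey (2002), Imbens and Koles\'ar (2016) and Hansen (2025) all proceed in this way. The argument behind the second part ignores two facts. The variance estimator is a sum of chi-square variables with unequal weights, and in general it is correlated with the square of the numerator of the $t$-statistic. MacKinnon (2026), reviewing current practice, notes that none of the methods he discusses is provably conservative.

Boot, Niccodemi, and Wansbeek (2022), henceforth BNW, carry the first part to its end by removing the bias completely. In their simulations of the random-effects (RE) model, the resulting test has very accurate size, even with unbalanced clusters of which only one is treated. They close by asking for a theory that explains this.

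In this paper we give such a theory. Our main result concerns any nonnegative quadratic variance estimator that is not biased downward. Under normal errors, the tails of the $t$-statistic then lie below those of the Student distribution with Satterthwaite's d.f., at all two-sided levels up to 20\%. Nothing is assumed about the regressors, the error covariance matrix, or the dependence between numerator and denominator. The result makes no use of the cluster structure, so it applies equally to kernel estimators for time series and to quadratic estimators in mixed models. The key step is to show that the dependence has two opposite effects. It costs d.f., but it also raises the effective critical value, and an inequality for Student quantiles shows that the second effect is the larger one.

Earlier finite-sample bounds need independence or a special design, or they use a single degree of freedom. For an independent numerator, Hsu (1938), H\'ajek (1962) and Mickey and Brown (1966) give Student bounds. In the sharpest of these, H\'ajek's, the d.f.\ are the reciprocal of the largest chi-square weight, which never exceeds Satterthwaite's value. Taraldsen (2026) proves the validity of the Behrens--Fisher interval, again for independent sample means and variances. Bakirov and Sz\'ekely (2006) and Ibragimov and M\"uller (2016) allow dependence caused by unequal variances, for one and two sample means. For general regressions, Hansen (2025) shows that his jackknife estimator is never biased downward and bounds its $t$-statistic by the Cauchy distribution. At the levels we consider, our result replaces his single degree of freedom by Satterthwaite's number. P\"otscher and Preinerstorfer (2023) find size-controlling critical values numerically. Bailly, Rapin, Swan, and von Sachs (2026) bound the error in Satterthwaite's approximation to the distribution of the variance estimator itself.

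Two further results bring the theory closer to practice. Unbiased estimators can be negative, and the exact bound can then fail. We show that the excess size is at most of order $d^{-2}$, with $d$ the d.f., plus a term in the most negative eigenvalue of the estimator. Also, the d.f.\ are often estimated. We show that in the RE model a bound of the same form holds for plug-in d.f. The constants in these bounds do not depend on the design.

Section~\ref{size} states the bounds for a general error covariance matrix. Section~\ref{cluster} applies them to three covariance structures. Section~\ref{dof} deals with estimated d.f., and Section~\ref{conclusion} lists what remains open. The derivations are collected in three appendices.

\section{The size of the $t$-test}
\label{size}

The model is $\mathbf{y}=\bX\bm{\beta}+\beps$, with $\bX$ a fixed $n\times k$ matrix of rank $k$ and $\beps\sim N(\mathbf{0},\bS)$. The matrix $\bS$ can be any nonnegative definite matrix. Let $\bM\equiv\bI_n-\bX(\bX'\bX)^{-1}\bX'$ and $\hat\beps\equiv\bM\beps$. We focus on $\beta_1$, which covers any linear combination after reparametrization. With $\ba$ the first column of $\bX(\bX'\bX)^{-1}$, the OLS estimator has error $\hat\beta_1-\beta_1=\ba'\beps$ and variance $v\equiv\ba'\bS\ba$. We assume $v>0$.

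We consider variance estimators
\[
\hat v=\hat\beps'\bA\hat\beps,
\]
with $\bA$ symmetric and nonrandom, and we call $\hat v$ nonnegative if $\bM\bA\bM$ is nonnegative definite. Satterthwaite's d.f.\ are
\begin{equation}
\label{dS}
d_S=d_S(\bS)\equiv\frac{2(\E\hat v)^2}{\var\hat v}=\frac{(\tr\bM\bA\bM\bS)^2}{\tr[(\bM\bA\bM\bS)^2]}.
\end{equation}
For real $d>0$, define $t_{d,\alpha}$ by $\Pr(|t_d|>t_{d,\alpha})=\alpha$, and let $z$ be the corresponding normal critical value. The test with $d$ d.f.\ rejects the true value with probability
\[
R(d)\equiv\Pr\left((\hat\beta_1-\beta_1)^2>t_{d,\alpha}^2\,\hat v\right).
\]
A negative $\hat v$ thus counts as a rejection, which is the least favorable convention.

\begin{theorem}
\label{main}
Let $\hat v$ be nonnegative, with $\E\hat v\ge v$, and let $0<d\le d_S$. Then
\[
R(d)\le\alpha\qquad\text{for all }0<\alpha\le0.2.
\]
If $\hat\beta_1$ and $\hat\beps$ are independent, the inequality holds for all $0<\alpha<1$.
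\end{theorem}

The derivation is in Appendix A. The independent case follows quickly from a known integral formula, and we claim no novelty for it. The substance of the theorem is that independence can be dropped.

Three remarks apply. First, the bound is attained by the classical $t$-statistic. By symmetry, it also covers one-sided tests up to 10\%. Second, some restriction on the level is needed: Appendix A gives a counterexample at a level just below 26\%. Third, a biased estimator can be rescaled. If $\hat v$ is nonnegative with $\E\hat v=bv$, $b>0$, then
\[
\Pr\left(|\hat\beta_1-\beta_1|>x\sqrt{\hat v}\right)\le\Pr\left(|t_{d_S}|>x\sqrt b\right)
\]
whenever the right-hand side is at most $0.2$. So, for a nonnegative estimator used with the right d.f., overrejection can only come from downward bias.

We next drop nonnegativity. Write $\beps=\bS^{1/2}\bxi$, with $\bxi$ standard normal, and let
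\[
\bff\equiv\bS^{1/2}\ba/\sqrt v,\qquad\bO\equiv\bS^{1/2}\bM\bA\bM\bS^{1/2}/v.
\]
Then $\bff'\bff=1$ and
\begin{equation}
\label{canon}
R(d)=\Pr\left((\bff'\bxi)^2>t_{d,\alpha}^2\,\bxi'\bO\bxi\right).
\end{equation}
Every unit vector $\bff$ and symmetric $\bO$ can arise in this probability: take for $\bX$ the first unit vector and $\beps=(\bff'\bxi,\bxi')'$. Unbiasedness means $\tr\bO=1$, and in that case $d_S=1/\tr\bO^2$. Let
\[
\eta\equiv\max\{0,-\lambda_{\min}(\bO)\},\qquad\gamma\equiv\bff'\bO\bff.
\]
So $\eta$ measures the departure from nonnegativity, and $2v^2\gamma$ is the covariance of $(\hat\beta_1-\beta_1)^2$ and $\hat v$.

\begin{theorem}
\label{indef}
Let $0<\alpha\le0.2$. There is a constant $K$, depending only on $\alpha$, such that for every unbiased quadratic estimator $\hat v$
\[
\alpha-K\left(|\gamma|+\eta+d_S^{-3/2}\right)\;\le\;R(d_S)\;\le\;\alpha+K\left(\eta+d_S^{-2}\right).
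\]
\end{theorem}

The derivation is in Appendix B. The theorem covers all three estimators of BNW. The dependence $\gamma$ appears only in the lower bound. For comparison, the normal critical value overrejects by an amount of order $d_S^{-1}$ even in the classical case.

The term $\eta$ in the upper bound cannot be removed. Let $\bff$ be the first unit vector, and let $\bO$ be diagonal with first element $-\eta$ and $J$ further elements $(1+\eta)/J$. As $J\to\infty$, $d_S\to\eta^{-2}$ and
\[
R(d_S)\to\Pr\left(\chi^2_1>g\,\frac{1+\eta}{1+g\eta}\right),\qquad g=t_{\eta^{-2},\alpha}^2 .
\]
For small $\eta$ this exceeds $\alpha$ by a term linear in $\eta$. With $\eta=0.1$, a 5\% test based on an unbiased estimator with 100 d.f.\ has size 7.8\%.

\section{Application to three covariance structures}
\label{cluster}

In general $d_S$ depends on the unknown $\bS$. When $\bS$ is linear in nonnegative parameters, a safe value is easily found.

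\begin{corollary}
\label{cone}
Let $\bS=\sum_{j=1}^J\pi_j\bS_j$, with known nonnegative definite $\bS_j$ and unknown $\pi_j\ge0$. Let $\hat v$ be nonnegative and not biased downward under any $\bS_j$. Then the test with $\min_jd_S(\bS_j)$ d.f.\ has size at most $\alpha$, for $\alpha\le0.2$.
\end{corollary}

To see this, let $\bH\equiv(\bM\bA\bM)^{1/2}$ and let $\|\cdot\|$ be the Frobenius norm. Then
\begin{equation}
\label{norm}
d_S(\bS)^{-1/2}=\|\bH\bS\bH\|/\tr\bH\bS\bH .
\end{equation}
By the triangle inequality, $d_S(\bS)\ge\min_jd_S(\bS_j)$, where terms with $\bH\bS_j\bH=\mathbf{0}$ are left out. Also $\E\hat v-v$ is linear in $\bS$, so it is nonnegative, and Theorem~\ref{main} applies.

We now introduce clusters $c=1,\ldots,C$. The parts of $\ba$ and $\hat\beps$ that belong to cluster $c$ are $\ba_c$ and $\hat\beps_c$, and $\bM_{cc}$ is the corresponding diagonal block of $\bM$. The $n\times C$ matrix of cluster dummies is $\bB$. For the estimator at hand we write
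\[
d_0\equiv d_S(\bI_n),\qquad d_\infty\equiv d_S(\bB\bB').
\]

\subsection{Independent errors}

Let $\bS=\sigma^2\bI_n$ and let every $\bM_{cc}$ be nonsingular. The estimator of Bell and McCaffrey (2002) is $\sum_c(\ba_c'\bM_{cc}^{-1/2}\hat\beps_c)^2$. It is nonnegative and unbiased, and $\hat\beta_1$ is independent of $\hat\beps$. Their test uses $d_0$ d.f. By Theorem~\ref{main} it is conservative under its reference model, for every design and at every level.

\subsection{Equicorrelated errors}
\label{re}

Now let $\bS=\sigma^2\bI_n+\tau^2\bB\bB'$. Unless OLS is efficient, $\hat\beta_1$ is correlated with the residuals, so the full strength of Theorem~\ref{main} is needed.

Let $\lambda_1,\ldots,\lambda_{n-k}$ be the eigenvalues of $\bM\bB\bB'\bM$ on the column space of $\bM$. We assume that they are not all equal, which is the condition for $\sigma^2$ and $\tau^2$ to be identified from the residuals. Let
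\[
\bar\lambda\equiv\frac{\sum_j\lambda_j}{n-k},\qquad
\tilde\lambda\equiv\frac{\sum_j\lambda_j^2}{\sum_j\lambda_j},\qquad
\lambda_0\equiv\frac{\ba'\bB\bB'\ba}{\ba'\ba}.
\]
Then $0<\bar\lambda<\tilde\lambda$ and $v=\ba'\ba(\sigma^2+\tau^2\lambda_0)$. Typically $\bar\lambda$ is close to one and $\tilde\lambda$ is close to the size-weighted mean cluster size. In a regression on a constant and a dummy for one treated cluster among many, $\lambda_0$ is close to the size of that cluster. The unbiased estimator of BNW for this model can be written as
\begin{equation}
\label{uv1}
\hat v=\ba'\ba\left(r_1\hat\beps'\hat\beps+r_2\hat\beps'\bB\bB'\hat\beps\right),
\end{equation}
with
\[
r_1\equiv\frac{\tilde\lambda-\lambda_0}{(n-k)(\tilde\lambda-\bar\lambda)},\qquad
r_2\equiv\frac{\lambda_0-\bar\lambda}{(n-k)\bar\lambda(\tilde\lambda-\bar\lambda)}.
\]
These weights solve the two conditions for unbiasedness, $\sum_j\omega_j=1$ and $\sum_j\omega_j\lambda_j=\lambda_0$, where $\omega_j\equiv r_1+r_2\lambda_j$. Let $\hat v^+$ be (\ref{uv1}) with a negative weight $r_1$ or $r_2$ replaced by zero. Then $\hat v^+$ is nonnegative and $\hat v^+\ge\hat v$, so Theorem~\ref{main} and Corollary~\ref{cone} give the following.

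\begin{corollary}
\label{recor}
Let $\alpha\le0.2$ and consider the RE model with any design.
\begin{enumerate}
\item[(a)] If $\bar\lambda\le\lambda_0\le\tilde\lambda$, then $\hat v^+=\hat v$. The test based on the unbiased estimator (\ref{uv1}), with d.f.\ evaluated at the true $\tau^2/\sigma^2$, has size at most $\alpha$.
\item[(b)] For any $\lambda_0$, the test based on $\hat v^+$ with $\min(d_0,d_\infty)$ d.f.\ has size at most $\alpha$ for all $\sigma^2$ and $\tau^2$.
\end{enumerate}
\end{corollary}

Part (a) accounts for the absence of overrejection when the estimator, the reference model for the d.f.\ and the data all follow the RE model. It includes a single treated cluster. No such guarantee attaches to $d_0$ alone, in line with the distortions that BNW report for that choice in unbalanced designs.

The test in part (b) is feasible, since its d.f.\ involve no parameters. If $\lambda_0>\tilde\lambda$, the relative bias of $\hat v^+$ is
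\[
\frac{\lambda_0-\tilde\lambda}{\tilde\lambda-\bar\lambda}\cdot\frac{\sigma^2+\tau^2\bar\lambda}{\sigma^2+\tau^2\lambda_0}\;\le\;\frac{\sigma^2/\tau^2+\bar\lambda}{\tilde\lambda-\bar\lambda}.
\]
For $\tau^2/\sigma^2=0.1$, $\bar\lambda=1$ and $\tilde\lambda=200$, values representative of the simulations of BNW, this is below 6\%.

We will also need $\eta$ for the unmodified estimator (\ref{uv1}). Apart from zeros, the eigenvalues of $\bO$ are $\omega_j(\sigma^2+\tau^2\lambda_j)/(\sigma^2+\tau^2\lambda_0)$. If $\lambda_0\ge\bar\lambda$, then $\omega_j\ge r_1$, and $\omega_j<0$ requires $\lambda_j<\bar\lambda\le\lambda_0$. Hence
\begin{equation}
\label{eta}
\eta\le\frac{\max(0,\lambda_0-\tilde\lambda)}{(n-k)(\tilde\lambda-\bar\lambda)}\qquad\text{if }\lambda_0\ge\bar\lambda .
\end{equation}
The denominator contains the number of observations rather than the number of clusters, so $\eta$ is usually negligible.

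\subsection{Unrestricted error correlation within clusters}

Finally, let $\bS$ be any block-diagonal matrix, and let every $\bM_{cc}$ be nonsingular. The jackknife estimator is $\sum_c(\ba_c'\bM_{cc}^{-1}\hat\beps_c)^2$. Since $\ba_c'\bM_{cc}^{-1}\hat\beps_c$ equals $\ba_c'\beps_c$ plus a term that depends only on the other clusters, the estimator is never biased downward (Hansen, 2025). So Theorem~\ref{main} bounds the jackknife $t$-statistic by the Student distribution with $d_S(\bS)$ d.f., for every such $\bS$.

A bound on the heterogeneity makes this operational. Suppose that $\bS_0\le\bS\le\kappa\bS_0$ in the matrix sense, for a given $\kappa$ and some unknown RE covariance matrix $\bS_0$. Then (\ref{norm}) gives $d_S(\bS)\ge d_S(\bS_0)/\kappa^2$. Also $d_S(\bS)\ge1$, as for any nonnegative estimator. The jackknife test with
\[
\max\left\{1,\ \min(d_0,d_\infty)/\kappa^2\right\}
\]
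d.f.\ therefore has size at most $\alpha$, for $\alpha\le0.2$. The design of BNW with cluster-specific parameters has $\kappa=2$. Letting $\kappa\to\infty$ returns Hansen's Cauchy bound at these levels.

\section{Estimated degrees of freedom}
\label{dof}

The smallest d.f.\ can be much lower than the true ones, so one may prefer to estimate $d_S$. Let $\bS(\bpi)=\sum_{j=1}^J\pi_j\bS_j$ as in Corollary~\ref{cone}, scaled such that $\ba'\bS_j\ba=1$. Then $v=\sum_j\pi_j$. Let $\hat\pi_j$ be unbiased estimators of the $\pi_j$ that are quadratic forms in $\hat\beps$, and let $\hat v=\sum_j\hat\pi_j$. The variance of $\hat v$ is $2\bpi'\bG\bpi$, where $\bG$ has elements $\tr(\bM\bA\bM\bS_i\bM\bA\bM\bS_j)$. The plug-in d.f.\ are
\[
\hat d\equiv\hat v^2/\hat\bpi'\bG\hat\bpi,
\]
where negative $\hat\pi_j$ are not truncated. We assume that $\bG$ is nonnegative definite. This holds if $\hat v$ is nonnegative. It also holds if $\bM\bA\bM$ and the $\bM\bS_j\bM$ commute, as they do for (\ref{uv1}). Let $R(\hat d)$ be the rejection probability of the plug-in test, with $\hat v\le0$ counted as a rejection. Let $d_*$ be such that $\var\hat v\le2v^2/d_*$ for all $\bpi\ge\mathbf{0}$.

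In the RE model, with $\bB'\ba\ne\mathbf{0}$, we take $\hat v$ from (\ref{uv1}), $\hat\pi_1=\ba'\ba\,s^2$ and $\hat\pi_2=\hat v-\hat\pi_1$. Here $s^2$ is the usual residual variance from the regression on $\bX$ and $\bB$, which has $\nu_0=n-\operatorname{rank}(\bX,\bB)\ge1$ d.f.

\begin{theorem}
\label{plug}
Let $0<\alpha\le0.2$.
\begin{enumerate}
\item[(a)] If $\var\hat\pi_j\le2v^2/d_*$ for all $j$, then $R(\hat d)\le\alpha+K(\eta+d_*^{-3/2})$, where $K$ depends only on $\alpha$ and $J$.
\item[(b)] If all $\hat\pi_j$ are nonnegative, then $R(\hat d)\le\alpha+Kd_*^{-2}$, where $K$ depends only on $\alpha$.
\item[(c)] In the RE model, with $d_*=\min(d_0,d_\infty,\nu_0)$, we have $R(\hat d)\le\alpha+K(\eta+d_*^{-2})$, where $K$ depends only on $\alpha$.
\end{enumerate}
\end{theorem}

The derivation is in Appendix C. It bounds the squared half-length of the plug-in interval from below by a multiple of another unbiased quadratic estimator, to which the argument for Theorem~\ref{indef} applies.

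Part (b) includes the test of Welch (1947) for a linear combination of any number of normal means, with $d_*$ the smallest of the d.f.\ of the sample variances. The rate is the one familiar from Welch's expansion, but the bound holds in finite samples and is uniform in the number of groups. Part (c), together with (\ref{eta}), concerns the leading case of BNW. The number of treated clusters and the imbalance enter the bound only through $d_*$ and $\eta$.

\section{Concluding remarks}
\label{conclusion}

We asked why an unbiased variance estimator combined with Satterthwaite's d.f.\ controls size so well. Under normality, the two things that the approximation ignores cannot cause overrejection at conventional levels when the estimator is nonnegative. What can cause it is downward bias, negative eigenvalues of the estimator, and d.f.\ that are set too high. For the RE model, Corollary~\ref{recor}(b) avoids all three.

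Some questions remain. The largest level up to which Theorem~\ref{main} holds lies between 0.20 and 0.26, and we have not determined it. The constants in Theorems~\ref{indef} and \ref{plug} have not been computed, so these theorems give orders of magnitude rather than numbers for a given sample. Theorem~\ref{plug} concerns plug-in d.f.\ and does not cover the variant of BNW that is based on fourth moments of the residuals. Finally, all results assume normal errors and a single restriction. A counterpart of Theorem~\ref{main} for joint tests would be a natural next step.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bailly, G., F. Rapin, Y. Swan, and R. von Sachs (2026). Explicit Gamma-Stein bounds for Satterthwaite's approximation. arXiv:2609.17880.

Bakirov, N.K. and G.J. Sz\'ekely (2006). Student's $t$-test for Gaussian scale mixtures. \emph{Journal of Mathematical Sciences} 139, 6497--6505.

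Bell, R.M. and D.F. McCaffrey (2002). Bias reduction in standard errors for linear regression with multi-stage samples. \emph{Survey Methodology} 28, 169--181.

Boot, T., G. Niccodemi, and T. Wansbeek (2022). Unbiased estimation of the OLS covariance matrix when the errors are clustered. arXiv:2206.09644.

Craig, J.W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. \emph{IEEE MILCOM Conference Record}, 571--575.

H\'ajek, J. (1962). Inequalities for the generalized Student's distribution and their applications. \emph{Selected Translations in Mathematical Statistics and Probability} 2, 63--74.

Hansen, B.E. (2025). Jackknife standard errors for clustered regression. \emph{Review of Economic Studies}, forthcoming.

Hsu, P.L. (1938). Contribution to the theory of ``Student's'' $t$-test as applied to the problem of two samples. \emph{Statistical Research Memoirs} 2, 1--24.

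Ibragimov, R. and U.K. M\"uller (2016). Inference with few heterogeneous clusters. \emph{Review of Economics and Statistics} 98, 83--96.

Imbens, G.W. and M. Koles\'ar (2016). Robust standard errors in small samples: some practical advice. \emph{Review of Economics and Statistics} 98, 701--712.

MacKinnon, J.G. (2026). When can we trust cluster-robust inference? arXiv:2604.02000.

Mickey, M.R. and M.B. Brown (1966). Bounds on the distribution functions of the Behrens--Fisher statistic. \emph{Annals of Mathematical Statistics} 37, 639--642.

P\"otscher, B.M. and D. Preinerstorfer (2023). Valid heteroskedasticity robust testing. arXiv:2104.12597.

Rothenberg, T.J. (1988). Approximate power functions for some robust tests of regression coefficients. \emph{Econometrica} 56, 997--1019.

Satterthwaite, F.E. (1946). An approximate distribution of estimates of variance components. \emph{Biometrics Bulletin} 2, 110--114.

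Taraldsen, G. (2026). Validity of the Behrens--Fisher solution. arXiv:2611.06987.

Wallace, D.L. (1959). Bounds on normal approximations to Student's and the chi-square distributions. \emph{Annals of Mathematical Statistics} 30, 1121--1130.

Welch, B.L. (1947). The generalization of `Student's' problem when several different population variances are involved. \emph{Biometrika} 34, 28--35.
\par}

\newpage
\section*{Appendix A: Derivation of the Student bound}

Throughout the appendices, $W_0,W_1,\ldots$ are independent $\chi^2_1$ variables and
\[
\psi(x)\equiv\Pr(W_0>x),\qquad g(\nu)\equiv t^2_{\nu,\alpha},\qquad\zeta\equiv(z^2+1)/2 .
\]

\subsection*{An independent numerator}

The formula of Craig (1991) states that $\psi(x)=\frac2\pi\int_0^{\pi/2}\exp\{-x/(2\sin^2\vartheta)\}\,d\vartheta$ for $x\ge0$. With $s=1/\sin^2\vartheta$ it becomes
\begin{equation}
\label{craig}
\psi(x)=\int_1^\infty e^{-sx/2}\,d\mu(s),\qquad d\mu(s)\equiv\frac{ds}{\pi s\sqrt{s-1}}.
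\end{equation}
Taking expectations gives, for $b_j\ge0$ and $b,\nu>0$,
\begin{align}
\Pr\Big(W_0>\sum_jb_jW_j\Big)&=\int\prod_j(1+sb_j)^{-1/2}\,d\mu(s),\label{prod}\\
\Pr(t_\nu^2>\nu b)&=\int(1+sb)^{-\nu/2}\,d\mu(s).\label{stud}
\end{align}
An equivalent representation underlies the work of Bakirov and Sz\'ekely (2006).

\begin{lemma}
\label{ind}
Let $b_j\ge0$, $m=\sum_jb_j>0$ and $\nu=m^2/\sum_jb_j^2$. Then
\[
\Pr\Big(W_0>\sum_jb_jW_j\Big)\le\Pr(t_\nu^2>m).
\]
\end{lemma}

\begin{proof}
The function $b\mapsto b^{-1}\log(1+sb)=\int_0^s(1+tb)^{-1}dt$ is convex. Under the weights $b_j/m$, the mean of the $b_j$ is $m/\nu$. Jensen's inequality therefore gives $\sum_j\log(1+sb_j)\ge\nu\log(1+sm/\nu)$. Now compare (\ref{prod}) and (\ref{stud}).
\end{proof}

\subsection*{Student quantiles}

\begin{lemma}
\label{quant}
For every $\alpha$, the function $g$ is decreasing. If $\alpha\le0.2$, then
\begin{enumerate}
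\item[(a)] $\sqrt\nu\,\{1-1/g(\nu)\}$ is nondecreasing for $\nu\ge1$;
\item[(b)] $g(\nu)\ge z^2(1+\zeta/\nu)$ for all $\nu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(\nu)\equiv-\nu g'(\nu)/g(\nu)$, $b\equiv g(\nu)/\nu$ and $t_0\equiv\log(1+b)$. At this $b$, the integral in (\ref{stud}) equals $\alpha$ for every $\nu$. Implicit differentiation gives
\[
1+\ell=-\frac{d\log b}{d\log\nu}=\frac{\int\log(1+sb)\,(1+sb)^{-\nu/2}\,d\mu(s)}{\int sb\,(1+sb)^{-\nu/2-1}\,d\mu(s)}.
\]
Substitute $1+sb=e^{t_0+y}$ and let $H(t)\equiv t/(1-e^{-t})$. Then
\begin{equation}
\label{ell}
1+\ell=\E H(t_0+Y),
\end{equation}
where $Y>0$ has density proportional to
\[
e^{-(\nu+1)y/2}(1-e^{-y})^{-1/2}=e^{-(\nu+1/2)y/2}\{2\sinh(y/2)\}^{-1/2}.
\]
The ratio of this density to that of $W_0/(\nu+1)$ is increasing in $y$. Its ratio to that of $W_0/(\nu+\frac12)$ is decreasing. So $Y$ lies stochastically between these two variables. With $w\equiv1/(\nu+\frac12)$ we obtain
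\begin{equation}
\label{mom}
1/(\nu+1)\le\E Y\le w,\qquad\E Y^2\le3w^2 .
\end{equation}
The function $H$ is increasing. Since $H(t)=\frac t2+\frac t2\coth\frac t2$ and $1\le x\coth x\le1+x^2/3$,
\begin{equation}
\label{H}
1+t/2\le H(t)\le1+t/2+t^2/12 .
\end{equation}
In particular $\ell>0$, so $g$ is decreasing. Further,
\[
\frac{dt_0}{d\log\nu}=-(1-e^{-t_0})(1+\ell)\le-(1-e^{-t_0})H(t_0)=-t_0 .
\]
Hence $\nu t_0$ is nonincreasing in $\nu$, and its limit is $z^2$. (The resulting inequality $\nu t_0\ge z^2$ is due to Wallace, 1959.) For $\alpha\le0.2$ we have $z>1.281$ and $t_{3,\alpha}>1.637$, so
\begin{equation}
\label{anchor}
\nu t_0\ge1.64\ \text{ for all }\nu,\qquad
\nu t_0\ge3\log(1+1.637^2/3)>1.9\ \text{ for }\nu\le3 .
\end{equation}

\emph{Part (a).} The derivative of $\log[\sqrt\nu\{1-1/g(\nu)\}]$ with respect to $\log\nu$ is $\frac12-\ell/(g-1)$. So we must show that $g-1-2\ell\ge0$. Since $g=\nu(e^{t_0}-1)$, (\ref{ell})--(\ref{H}) give $g-1-2\ell\ge F(t_0)$, where
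\[
F(t)\equiv\nu(e^t-1)-1-t-w-(t^2+2tw+3w^2)/6 .
\]
Let $x\equiv1/\nu\le1$, so that $w\le x$. For $t\ge x$ we have $F'(t)\ge t-(t+w)/3>0$. It thus suffices to show that $F(hx)\ge0$, where $h$ is the applicable lower bound on $\nu t_0$ in (\ref{anchor}). Four terms of the exponential series give
\[
F(hx)\ge h-1+\Big(\frac{h^2}2-h\Big)x+\frac{h^3-h^2}6x^2+\frac{h^4}{24}x^3-w-\frac h3xw-\frac{w^2}2 .
\]
For $\nu\ge3$ take $h=1.64$. Omitting the two positive terms in $x^2$ and $x^3$, and using $w\le x\le\frac13$, we get
\[
F(hx)\ge0.64-1.3x-1.05x^2>0 .
\]
For $1\le\nu\le3$ take $h=1.9$. We use $w=2x/(2+x)\le(2+4x)/9$, which is equivalent to $(x-1)^2\ge0$. This gives
\[
F(hx)\ge0.65-0.78x+0.16x^2+0.54x^3>0,
\]
because $0.78x-0.54x^3<0.37$ on $[0,1]$.

\emph{Part (b).} By (\ref{ell})--(\ref{H}), $2\ell\ge t_0+\E Y\ge z^2/\nu+1/(\nu+1)$. Integrate with respect to $\log\nu$ from $\nu$ to infinity, and write $x=1/\nu$. Then
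\[
\{g(\nu)/z^2\}^2\ge e^{z^2x}(1+x)\ge1+2\zeta x+(z^2+z^4/2)x^2\ge(1+\zeta x)^2,
\]
where the last step uses $z\ge1$.
\end{proof}

\subsection*{A dependent numerator}

Let $\bO$ be any symmetric matrix with $\tr\bO=1$, let $g>0$, and put
\[
\bQ\equiv\bff\bff'-g\bO .
\]
Suppose that the largest eigenvalue of $\bQ$ is positive. Write it as $1-\delta$, and write the other eigenvalues as $-(1-\delta)b_j$. Diagonalizing $\bQ$ gives
\begin{equation}
\label{diag}
\Pr\left((\bff'\bxi)^2>g\,\bxi'\bO\bxi\right)=\Pr\Big(W_0>\sum_jb_jW_j\Big).
\end{equation}
Since $1-\delta\ge\bff'\bQ\bff=1-g\gamma$, we have $\delta\le g\gamma$. From $\tr\bQ=1-g$ and $\tr\bQ^2=1-2g\gamma+g^2\tr\bO^2$ we obtain
\begin{align}
m\equiv\sum_jb_j&=\frac{g-\delta}{1-\delta},\label{tr1}\\
(1-\delta)^2\sum_jb_j^2&=g^2\tr\bO^2-\delta^2-2(g\gamma-\delta)\;\le\;g^2\tr\bO^2.\label{tr2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{main}]
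Here $\bO$ is nonnegative definite and $\tr\bO\ge1$. Dividing $\bO$ by its trace enlarges the event in (\ref{canon}) and does not change $d_S$. Raising $d$ to $d_S$ also enlarges the event. So we may assume that $\tr\bO=1$ and $d=1/\tr\bO^2$, which implies $d\ge1$. Let $g=g(d)$. In the independent case, Lemma~\ref{ind} applies directly with $b_j$ the eigenvalues of $g\bO$, and the proof is complete.

In the general case $\alpha\le0.2$, so $g>1$. The matrix $\bQ$ has at most one positive eigenvalue, and this eigenvalue is at most one. If there is none, the rejection probability is zero. Otherwise $0\le\delta<1$ and all $b_j\ge0$. Let $\nu\equiv m^2/\sum_jb_j^2$, so $\nu\ge1$. By (\ref{tr1}) and (\ref{tr2}),
\[
m\ge g,\qquad\nu\ge d\,(1-\delta/g)^2 .
\]
These inequalities describe the gain in critical value and the possible loss of d.f. By (\ref{diag}) and Lemma~\ref{ind}, $R(d)\le\Pr(t_\nu^2>m)$. It remains to show that $g(\nu)\le m$.

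If $\nu\ge d$, then $g(\nu)\le g\le m$. If $1\le\nu<d$, Lemma~\ref{quant}(a) gives
\[
1-\frac1{g(\nu)}\le\sqrt{\frac d\nu}\,\Big(1-\frac1g\Big)\le\frac{1-1/g}{1-\delta/g}=\frac{g-1}{g-\delta}=1-\frac1m ,
\]
so again $g(\nu)\le m$.
\end{proof}

\subsection*{The restriction on the level}

Let $\bO=\operatorname{diag}\{(1-\epsilon)/2,(1-\epsilon)/2,\epsilon\}$ and $\bff=(0,0,1)'$. Then $d_S=2+4\epsilon+O(\epsilon^2)$. For fixed $g$ and small $\epsilon\ge0$, the true tail probability and its Student approximation are
\[
P_1(\epsilon)=\Pr\Big(t_2^2>g\,\frac{1-\epsilon}{1-g\epsilon}\Big),\qquad P_2(\epsilon)=\Pr(t_{d_S}^2>g).
\]
The variable $|t_\nu|/\sqrt{\nu+t_\nu^2}$ has density proportional to $(1-y^2)^{\nu/2-1}$ on $(0,1)$. With $x^2=g/(2+g)$, this gives $P_1(0)=P_2(0)=1-x$. Differentiation gives
\[
P_1'(0)=-x(3x^2-1)/2,\qquad P_2'(0)=x(1-x^2)-2L,
\]
where $L\equiv(1+x)\log(1+x)-(1-x)\log(1-x)-2x\log2$. At $x=0.74$ we have $L=0.2881$, $P_1'(0)=-0.2378$ and $P_2'(0)=-0.2415$, to four decimals. So $P_2(\epsilon)<P_1(\epsilon)<0.26$ for small $\epsilon>0$, and the test with level $\alpha=P_2(\epsilon)$ overrejects.

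\section*{Appendix B: Estimators that can be negative}

The expansion used here is in the spirit of Welch (1947) and Rothenberg (1988). Applying it after the diagonalization (\ref{diag}) makes it uniform and reveals the sign of the effect of dependence. In this appendix, $K$ and all order terms depend only on $\alpha$, and $K$ may change from line to line.

\begin{lemma}
\label{exp}
Let $\alpha\le0.2$, $\tr\bO=1$, $\tr\bO^2\le u$ and $0\le u'\le u$. Then
\[
\Pr\left((\bff'\bxi)^2>z^2(1+\zeta u')\,\bxi'\bO\bxi\right)\le\alpha+K(\eta+u^2+u-u').
\]
\end{lemma}

\begin{proof}
We may assume that $u$ is below a small constant depending on $\alpha$, since otherwise the bound holds trivially for large $K$. Let $g=z^2(1+\zeta u')$. Both $\eta$ and $|\gamma|$ are at most $\sqrt u$. The largest eigenvalue of $\bQ$ lies between $1-g\gamma$ and $1+g\eta$. So it is positive, and
\begin{equation}
\label{delta}
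-g\eta\le\delta\le g\gamma .
\end{equation}
Because $\bff\bff'$ has rank one, the other eigenvalues of $\bQ$ are at most $g\eta$. Hence $b_j\ge-K\eta$. By (\ref{tr1}) and (\ref{tr2}), $m\in[z^2/2,2z^2]$ and $\sum_jb_j^2\le Ku$.

Let $V\equiv\sum_jb_jW_j$. By (\ref{diag}), the probability in the lemma is $\E\psi(V)$. The variable $V$ has mean $m$, and its next three central moments are
\begin{equation}
\label{cm}
2\sum_jb_j^2,\qquad8\sum_jb_j^3,\qquad12\Big(\sum_jb_j^2\Big)^2+48\sum_jb_j^4\le60\Big(\sum_jb_j^2\Big)^2 .
\end{equation}
The function $\psi$ is bounded on the real line and smooth on $(0,\infty)$. It therefore differs from its cubic Taylor polynomial at $m$ by at most $K(y-m)^4$, for all real $y$. Hence
\begin{equation}
\label{taylor}
\E\psi(V)=\psi(m)+\psi''(m)\sum_jb_j^2+\tfrac43\psi'''(m)\sum_jb_j^3+O(u^2).
\end{equation}
By (\ref{craig}), $\psi'<0$, $\psi''>0$ and $\psi'''<0$ on $(0,\infty)$. Also $\sum_jb_j^3\ge-K\eta u$. With (\ref{tr1}) and (\ref{tr2}) this gives $\E\psi(V)\le G(\delta,u',u)+K(\eta+u^2)$, where
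\[
G(\delta,u',u)\equiv\psi\Big(\frac{g-\delta}{1-\delta}\Big)+\psi''\Big(\frac{g-\delta}{1-\delta}\Big)\frac{g^2u}{(1-\delta)^2}.
\]
The function $G$ is smooth near the origin, and at the origin $\partial G/\partial\delta=(z^2-1)\psi'(z^2)<0$. So this derivative is negative and bounded in a neighborhood of the origin. By (\ref{delta}), $G(\delta,u',u)\le G(0,u',u)+K\eta$. Finally, $\psi'(x)$ is proportional to $x^{-1/2}e^{-x/2}$, so $z^2\psi''(z^2)=-\zeta\psi'(z^2)$. Therefore
\begin{equation}
\label{G0}
G(0,u',u)=\alpha+\zeta z^2|\psi'(z^2)|\,(u-u')+O(u^2),
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indef}]
Let $u=\tr\bO^2=1/d_S$. By Lemma~\ref{quant}(b), the event in (\ref{canon}) is contained in the event of Lemma~\ref{exp} with $u'=u$. This gives the upper bound.

For the lower bound we may again take $u$ small. Let $g=g(d_S)$, which equals $z^2(1+\zeta u)+O(u^2)$ by the standard expansion of Student quantiles. The relations (\ref{delta}) and (\ref{taylor}) hold for this $g$ as well. By (\ref{delta}), $|\delta|\le g(|\gamma|+\eta)$. So (\ref{tr1}) and the equality in (\ref{tr2}) give
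\[
m=g+O(|\gamma|+\eta),\qquad\sum_jb_j^2=g^2u+O(|\gamma|+\eta).
\]
Also $\sum_j|b_j|^3=O(u^{3/2})$. Substituting in (\ref{taylor}) and using (\ref{G0}) with $u'=u$ yields $R(d_S)=\alpha+O(|\gamma|+\eta+u^{3/2})$.
\end{proof}

\section*{Appendix C: Estimated degrees of freedom}

We prove Theorem~\ref{plug}. By scale invariance we set $v=1$, so $\bpi$ is a probability vector. Let $u\equiv\bpi'\bG\bpi=\tr\bO^2$. We may assume that $d_*\ge4\zeta$, since otherwise the bounds are trivial for large $K$.

The diagonal elements of $\bG$ are at most $1/d_*$. As $\bG$ is nonnegative definite, all its elements are at most $1/d_*$ in absolute value. Hence $u\le1/d_*$, and the numbers $x_j\equiv(\bG\bpi)_j-u$ satisfy $|x_j|\le2/d_*$. Let
\[
D\equiv\sum_jx_j\hat\pi_j=\bpi'\bG\hat\bpi-u\hat v,
\]
which has mean zero.

Suppose that $\hat v>0$. From $(\hat\bpi-\hat v\bpi)'\bG(\hat\bpi-\hat v\bpi)\ge0$ we get $\hat\bpi'\bG\hat\bpi/\hat v\ge u\hat v+2D$. Lemma~\ref{quant}(b), with $g(\infty)=z^2$, then gives
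\[
g(\hat d)\,\hat v\;\ge\;z^2\left(\hat v+\zeta\,\hat\bpi'\bG\hat\bpi/\hat v\right)\;\ge\;z^2(1+\zeta u)(\hat v+\theta D),
\]
where $\theta\equiv2\zeta/(1+\zeta u)\le2\zeta$. Write $\hat\pi_j=\bxi'\bO_j\bxi$, so that $\bO=\sum_j\bO_j$ and $\hat v+\theta D=\bxi'\tilde\bO\bxi$, with
\[
\tilde\bO\equiv\sum_j(1+\theta x_j)\bO_j,\qquad\tr\tilde\bO=1,\qquad|\theta x_j|\le4\zeta/d_*\le1 .
\]
Let $\tilde\eta\equiv\max\{0,-\lambda_{\min}(\tilde\bO)\}$ and $\tilde u\equiv\max\{u,\tr\tilde\bO^2\}$. The fourth-moment bound in (\ref{cm}), applied to $\hat v$, gives $\Pr(\hat v\le0)\le\E(\hat v-1)^4\le60u^2$. Lemma~\ref{exp}, applied to $\tilde\bO$ with $(u,u')$ replaced by $(\tilde u,u)$, now yields
\begin{equation}
\label{last}
R(\hat d)\le\alpha+K(\tilde\eta+\tilde u^2+\tilde u-u).
\end{equation}
It remains to bound $\tilde\eta$ and $\tilde u-u$ in each of the three cases.

\emph{Part (a).} The assumption means that $\|\bO_j\|\le d_*^{-1/2}$, so $\|\tilde\bO-\bO\|\le4\zeta Jd_*^{-3/2}$. Hence $\tilde\eta\le\eta+Kd_*^{-3/2}$. Since $\|\bO\|\le d_*^{-1/2}$, also $\tilde u-u\le Kd_*^{-2}$. Here $K$ depends on $J$. Substitution in (\ref{last}) gives the result.

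\emph{Part (b).} All $\bO_j$ are nonnegative definite, so $\mathbf{0}\le\tilde\bO\le(1+4\zeta/d_*)\bO$. Hence $\tilde\eta=0$ and $\tilde u\le(1+4\zeta/d_*)^2u\le u+12\zeta d_*^{-2}$. Substitution in (\ref{last}) gives the result.

\emph{Part (c).} The eigenvalues of $\bO$ in Section~\ref{re} show that $\sqrt u$ is the Euclidean norm of the vector with elements $\pi_1\omega_j+\pi_2\omega_j\lambda_j/\lambda_0$. By the triangle inequality $u\le1/\min(d_0,d_\infty)$, so the stated $d_*$ satisfies $\var\hat v\le2v^2/d_*$. Since $\bO_2=\bO-\bO_1$,
\[
\tilde\bO=(1+\theta x_2)\bO+\theta(x_1-x_2)\bO_1 .
\]
The matrix $\bO_1$ has $\nu_0$ eigenvalues equal to $\pi_1/\nu_0\le1/d_*$, and its other eigenvalues are zero. As $0\le1+\theta x_2\le2$ and $|\theta(x_1-x_2)|\le8\zeta/d_*$, we obtain
\[
\tilde\eta\le2\eta+8\zeta d_*^{-2},\qquad\|\tilde\bO-\bO\|\le12\zeta d_*^{-3/2}.
\]
The second inequality implies $\tilde u-u\le Kd_*^{-2}$. Substitution in (\ref{last}) completes the proof. \qed

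\end{document}
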